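\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\comp}{comp}

\title{A short proof of the Brieussel--Zheng theorem\\
on speed, isoperimetry and compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brieussel and Zheng constructed finitely generated groups whose speed, entropy,
isoperimetric profiles, return probability and $L_p$-compression follow a
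prescribed function, with universal constants. We give a short proof of their
theorem. The groups are again diagonal products of lamplighters, but the lamp
groups are perfect. A commutator identity gives an upper bound on word length,
and property (T) together with counting does the rest. The compression gap holds
for every $p\ge1$, with a constant linear in $p$.
\end{abstract}

\section{Introduction}

Each asymptotic invariant of finitely generated groups raises the question of
which functions it can be equal to. Large classes of functions were realized by
Arzhantseva, Dru\c{t}u and Sapir \cite{ADS} for compression, by Bartholdi and
Erschler \cite{BE} for volume growth, and by Amir and Vir\'ag \cite{AV} for speed
and entropy. Brieussel and Zheng \cite{BZ} then treated five invariants with one
family of groups. The purpose of this paper is to give a simpler proof of their
main theorem.

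We first fix the terminology. Let $\Delta$ be a group with a finite symmetric
generating set $T$ and word length $|\cdot|$. Let $\mu$ be a symmetric probability
measure with support $T$, and let $W_n$ have law $\mu^{*n}$. The \textbf{speed} and
the \textbf{entropy} are
\[
L_\mu(n)=\E|W_n|,\qquad H_\mu(n)=H(W_n)=-\E\log\mu^{*n}(W_n),
\]
and the \textbf{return probability} is $\mu^{*2n}(e)$. The pair $(\Delta,\mu)$ is
Liouville when $H_\mu(n)/n\to0$. Write $R_g\varphi(h)=\varphi(hg)$. The
$\ell^p$-\textbf{isoperimetric profile} is
\[
\Lambda_{p,\Delta,\mu}(v)=\inf_{1\le|\supp\varphi|\le v}
\frac{\mathcal E_p(\varphi)}{\|\varphi\|_p^p},\qquad\text{where}\quad
\mathcal E_p(\varphi)=\frac12\sum_{s\in T}\mu(s)\|R_s\varphi-\varphi\|_p^p .
\]
A map $\Psi$ from $\Delta$ to the real space $L_p=L_p([0,1])$ is equivariant if it
is an orbit map of an action by affine isometries. Its \textbf{compression} is
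\[
\comp_\Psi(t)=\inf\{\|\Psi(g)-\Psi(h)\|_p:\ |g^{-1}h|\ge t\},\qquad t\ge1 .
\]
A pair of functions $(g_1,g_2)$ is an \textbf{equivariant $L_p$-compression gap} if
$\comp_\Psi\ge g_1$ for some $1$-Lipschitz equivariant $\Psi$, and
$\comp_\Psi\le g_2$ for all of them. We write $a\simeq_C b$ for $b/C\le a\le Cb$,
and $\log_*x=\log(1+x)$.

\begin{theorem}[Brieussel--Zheng {\cite[Theorem 1.1]{BZ}}]\label{main}
The following holds with a universal constant $C$. Let $f:[1,\infty)\to[1,\infty)$
satisfy $f(1)=1$, and assume that both $f(x)$ and
\[
\rho(x)=x/f(x)
\]
are non-decreasing. Then there is a triple $(\Delta,T,\mu)$ as above, with $\Delta$
of exponential growth, such that
\begin{itemize}
\item $L_\mu(n)\simeq_C H_\mu(n)\simeq_C\sqrt n\,f(\sqrt n)$ for $n\ge1$;
\item $\Lambda_{p,\Delta,\mu}(v)\simeq_C\rho(\log v)^{-p}$ for $p\in[1,2]$ and
$\log v\ge1$;
\item $-\log\mu^{*2n}(e)\simeq_C w(n)$ for $n\ge1$, where
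$\int_1^{w(n)}\rho(s)^2\,ds=n$;
\item $\displaystyle\Big(\frac{\sqrt\epsilon}{C}\,
\frac{\rho}{\log_*^{(1+\epsilon)/2}\rho},\ Cp\,\rho\Big)$ is an equivariant
$L_p$-compression gap for $1\le p<\infty$ and $0<\epsilon\le1$.
\end{itemize}
If $f(x)/x\to0$, then $\Delta$ is elementary amenable, its asymptotic dimension is
one, and $(\Delta,\mu)$ is Liouville.
\end{theorem}

The fourth item is slightly stronger than in \cite{BZ}, where the upper function is
$C2^p\rho$, the case $p=1$ requires $f(x)/x\to0$, and the lower function is a
multiple of $\rho/\log_*^{1+\epsilon}\rho$. Indeed, since $\log_*\rho\ge\log2$, our
embedding for $\epsilon=1$ has compression at least
$C^{-1}(\log2)^{\epsilon}\rho/\log_*^{1+\epsilon}\rho$ for all $\epsilon>0$
simultaneously. (The arXiv version of \cite{BZ} prints the factor depending on
$\epsilon$ as $1/(C\epsilon)$. This is a misprint: that factor is unbounded as
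$\epsilon\to0$, while $\comp_\Psi(1)\le1$.)

We know of no proof of the whole theorem other than the original one. Erschler and
Zheng \cite{EZ} prescribe F{\o}lner functions in a smaller range by means of
nilpotent-by-cyclic groups, and later applications such as \cite{LC,Esc} start from
the groups of \cite{BZ}. The original proof rests on a two-sided description of the
word metric. It goes on to use excursion estimates, isoperimetry of product spaces,
the Coulhon--Grigor'yan theory, and Poincar\'e inequalities with a mass
distribution condition. Infinite lamp groups need separate arguments.

We keep the main idea of \cite{BZ}, which goes back to \cite{Bri}: two finite groups
$A$ and $B$ operate each lamp from two distant positions of the cursor. The proof
becomes shorter for three reasons.
\begin{enumerate}
\item The lamp groups of \cite{BZ} are required to map onto $A\times B$. Ours are
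perfect, hence generated by the commutators $[a,b]$. As in the embedding theorem of
Neumann and Neumann \cite{NN}, one commutator changes selected lamps and no others.
This gives an upper bound on word length. No matching lower bound is needed,
because it is enough to know that balls grow at most exponentially.
\item At each scale $x$, the group $\Delta$ has a subgroup with at least $4^x$
elements and a Kazhdan set of length $O(\rho(x))$. This one fact bounds the
isoperimetric profiles, the return probability and the compression, whether the
lamp groups are finite or infinite. One test function per scale gives the three
opposite bounds.
\item The number of times the cursor crosses an interval has an exact law, given by
the reflection principle. This replaces the excursion estimates.
\end{enumerate}
The only deep input is Theorem \ref{rigid}, on the rigidity of $SL_3(\F_2[X])$,
which \cite{BZ} also uses. No result of \cite{BZ} is assumed.

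\medskip\noindent\textbf{Organization of the paper:}
Section \ref{s:group} contains the construction, the length bound, and the
assertions on growth, amenability and dimension. The first item of Theorem
\ref{main} and the Liouville property are proved in Section \ref{s:speed}, the
second and third items in Section \ref{s:iso}, and the fourth in Section
\ref{s:comp}. Two elementary lemmas, on crossings and on the choice of parameters,
are placed in the appendices. The letters $c,C$ denote positive universal constants
which may change from one occurrence to the next.

\section{The construction and a bound on word length}\label{s:group}

\subsection{The lamp groups}

Let $\Gamma=SL_3(\F_2[X])$, a lattice in $SL_3(\F_2((X^{-1})))$.

\begin{theorem}\label{rigid}
\textup{(a) (Kazhdan, see \cite[Theorems 1.4.15 and 1.7.1]{BHV})} For each finite
generating set of $\Gamma$ there is $\kappa>0$ such that, in any orthogonal
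representation without non-zero invariant vectors, every unit vector is moved a
distance at least $\kappa$ by some generator.

\textup{(b) (Bader--Furman--Gelander--Monod \cite[Theorem B]{BFGM})} For
$2\le p<\infty$, every action of $\Gamma$ on $L_p$ by affine isometries has a fixed
point.
\end{theorem}

Let $\Gamma_l$ be the reduction of $\Gamma$ modulo $X^l$, with $\Gamma_0=\{e\}$ and
$\Gamma_\infty=\Gamma$. Then $2^l\le|\Gamma_l|\le2^{9l}$. Elements, subsets and
measures of $\Gamma$ keep their names in $\Gamma_l$. Denote the elementary matrices
by $E_{ij}(u)$. As in \cite{BZ}, let $A\cong\F_2^2$ be generated by $E_{12}(1)$ and
$E_{12}(X)$, and let $B\cong\Z/3\Z$ be generated by a cyclic permutation matrix.
With $[a,b]=aba^{-1}b^{-1}$, put
\[
S=\{[a,b][a',b']^{-1}:\ a,a'\in A,\ b,b'\in B\}.
\]
This set is symmetric and contains $e$. We write $u_Y$ for the uniform measure on a
finite set $Y$.

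\begin{fact}\label{gap}
The set $S$ generates $\Gamma$. There is $\lambda\in(0,1)$ such that, for $\nu=u_S$
and for $\nu=u_A*u_B$, the operator $\pi(\nu)$ has norm at most $\lambda$ on the
orthogonal complement of the invariant vectors of any orthogonal representation
$\pi$ of $\Gamma$. In particular
\begin{equation}\label{mix}
\big|\nu^{*j}(\gamma)-1/|\Gamma_l|\big|\le\lambda^j
\qquad(\gamma\in\Gamma_l,\ j\ge1),
\end{equation}
where $1/\infty=0$, and the diameter of $(\Gamma_l,S)$ is at most $Cl$.
\end{fact}

\begin{proof}
Starting from $A$, conjugation by $B$ and the relations
$[E_{ij}(u),E_{jk}(u')]=E_{ik}(uu')$ produce all elementary matrices. These
generate $\Gamma$ by the Euclidean algorithm. Thus $\Gamma=\langle A,B\rangle$, and
$\Gamma$ is perfect. The subgroup $\langle S\rangle=[A,B]$ is normal in
$\langle A,B\rangle$ with abelian quotient, so it is all of $\Gamma$.

The support of $\nu$ contains $e$ and generates $\Gamma$. If $\xi$ is a unit vector
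orthogonal to the invariant vectors, Theorem \ref{rigid}(a) gives $s\in\supp\nu$
with $\|\xi+\pi(s)\xi\|^2\le4-\kappa^2$. Grouping the terms $e$ and $s$ bounds
$\|\pi(\nu)\xi\|$ away from $1$. The representation on $\ell^2(\Gamma_l)$ gives
\eqref{mix}. Finally, \eqref{mix} shows that $S^j=\Gamma_l$ as soon as
$\lambda^j<2^{-9l}$.
\end{proof}

\subsection{The diagonal product}

The letter $k$ always denotes one of the numbers $2,4,8,\dots$. By Lemma
\ref{parameters}, there are $l_k\in\{0,1,2,\dots,\infty\}$ such that for every
$x\ge1$,
\begin{gather}
\sum_{k\le\rho(x)}l_k\le2f(x),\label{small}\\
l_k\ge f(x)/2\quad\text{for some }k\le2\rho(x).\label{large}
\end{gather}

A \textbf{chord} is an interval $[y,y+k]$ with $y\in\Z$. A \textbf{configuration}
$\omega$ assigns to each chord $[y,y+k]$ an element of $\Gamma_{l_k}$, called its
lamp. Configurations, with arbitrary support, form a group $\Omega$ under pointwise
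multiplication. We work in $\Omega\rtimes\langle\tau\rangle$, where $\tau$ has
infinite order and $\tau\omega\tau^{-1}$ is $\omega$ translated one step to the
right. For finitely supported $\ba:\Z\to A$ and $\bb:\Z\to B$, define
configurations by
\[
\alpha(\ba)[y,y']=\ba(y),\qquad\beta(\bb)[y,y']=\bb(y').
\]
Thus $A$ operates a lamp from the left end of its chord, and $B$ from the right
end. Let $a\delta_z$ be the function equal to $a$ at $z$ and to $e$ elsewhere. No
chord has both ends at $0$, so $(a,b)\mapsto\alpha(a\delta_0)\beta(b\delta_0)$ is a
homomorphism on $A\times B$. Call its image $F$, and set
\[
\Delta=\langle F,\tau\rangle,\qquad
\mu=u_F*\big(\tfrac12\delta_e+\tfrac14\delta_\tau+\tfrac14\delta_{\tau^{-1}}\big)*u_F,
\qquad T=\supp\mu .
\]
In the language of \cite{BZ}, $\Delta$ is a diagonal product of the groups
$\Gamma_{l_k}\wr\Z$. The measure $\mu$ is symmetric and at least $1/576$ on $T$.
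Since $e\in T$ and $|T|\le300$,
\begin{equation}\label{ball}
\text{a ball of radius $t$ has at most $\exp(6t)$ elements.}
\end{equation}

A word of length $n\ge1$ in $T$ has the form
$\sigma_0\tau^{\varepsilon_1}\sigma_1\cdots\tau^{\varepsilon_n}\sigma_n$, with
$\varepsilon_i\in\{0,\pm1\}$ and $\sigma_i=\alpha(a_i\delta_0)\beta(b_i\delta_0)$.
Its \textbf{path} is $z_i=\varepsilon_1+\dots+\varepsilon_i$, $0\le i\le n$, and it
represents
\begin{equation}\label{word}
g=\Big(\prod_{i=0}^n\alpha(a_i\delta_{z_i})\beta(b_i\delta_{z_i})\Big)\tau^{z_n}.
\end{equation}
For an interval $I$, list the successive visits of the path to the two ends of $I$.
The number $N(I)$ of \textbf{crossings} is the number of times this list changes
from one end to the other. Note that $N(I)\le N(I')$ if $I'\subset I$. By
\eqref{word}, the lamp of $g$ on a chord $I=[y,y']$ is the product, in order of
time, of the $a_i$ with $z_i=y$ and the $b_i$ with $z_i=y'$. Merging neighbouring
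letters of the same kind leaves at most $N(I)+1$ \textbf{syllables}, which lie
alternately in $A$ and $B$.

\subsection{The length bound}

A dyadic interval is $D=[z,z+m]$, where $m=|D|\in\{1,2,4,\dots\}$ and $z\in m\Z$.
Its \textbf{block} consists of the chords $[y,y+2m]$ with $z-m<y\le z$. All of them
contain $D$, and each chord belongs to exactly one block. Let $\|\omega\|_D$ be the
largest $S$-length of a lamp of $\omega$ in the block of $D$.

\begin{lemma}\label{blocks}
Let $r\ge1$ be an integer, and let $\omega\in\Omega$ be supported on chords
contained in $[-r,r]$. Then $\omega\in\Delta$ and
\[
|\omega|\le4r+48\sum_D|D|\,\|\omega\|_D .
\]
\end{lemma}

\begin{proof}
Following the path $0\to-r\to r\to0$, we see that
\begin{equation}\label{sweep}
|\alpha(\ba)|,\ |\beta(\bb)|\le4r
\qquad\text{if $\ba,\bb$ are supported in $[-r,r]$.}
\end{equation}
Now let $m$ be a power of two, and let $\ba$ be supported in $(-m,0]$ and $\bb$ in
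$(m,2m]$. We have
\[
[\alpha(\ba),\beta(\bb)]\,[y,y']=[\ba(y),\bb(y')].
\]
This lamp is trivial unless $-m<y\le0$ and $m<y'-y<3m$, and the only power of two
strictly between $m$ and $3m$ is $2m$. So the commutator is supported on the block
of $[0,m]$, where its lamps are arbitrary elements of the form $[a,b]$. Its length
is at most $24m$ by \eqref{sweep}. Hence any configuration supported on this block
with lamps in $S$ has length at most $48m$.

It follows that the restriction of $\omega$ to the block of $D=[z,z+m]$ equals
$\tau^z\omega_D\tau^{-z}$, with $|\omega_D|\le48|D|\,\|\omega\|_D$. These
restrictions commute, and $|z|\le r$ for the non-trivial ones. If we multiply them
in increasing order of $z$, the powers of $\tau$ cost at most $4r$ in total.
\end{proof}

\begin{proposition}\label{length}
There is a universal $C_0\ge1$ with the following property. If $g$ is represented
by a word whose path stays in $[-r,r]$, with $r\ge1$ an integer, then for every
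$x\ge1$,
\[
|g|\le C_0\,rf(x)+48\sum_{|D|>\rho(x)/2}|D|\,N(D).
\]
The last sum vanishes if $r\le\rho(x)/2$.
\end{proposition}

\begin{proof}
In \eqref{word}, let $\ba(y)$ and $\bb(y)$ be the products of the $a_i$ and of the
$b_i$ with $z_i=y$. Define $\omega\in\Omega$ by
$g=\omega\,\alpha(\ba)\beta(\bb)\tau^{z_n}$. Read the syllables of the lamp of $g$
on $I=[y,y']$ from left to right, using
\[
ab\cdot b'=a(bb'),\qquad ab\cdot a'=[a,b][aa',b]^{-1}\cdot(aa')b .
\]
Each syllable after the first produces at most one element of $S$. The lamp is
therefore a product of at most $N(I)$ elements of $S$, followed by $\ba(y)\bb(y')$.
In other words, $\omega(I)$ has $S$-length at most $N(I)$. So $\omega$ is supported
on chords contained in $[-r,r]$, and with Fact \ref{gap} we get
\[
\|\omega\|_D\le\min\{N(D),\ Cl_{2|D|}\}.
\]
By Lemma \ref{blocks} and \eqref{sweep}, $|g|\le13r+48\sum_D|D|\,\|\omega\|_D$. The
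dyadic intervals of a given length in $[-r,r]$ have total length at most $2r$. By
\eqref{small}, those with $|D|\le\rho(x)/2$ thus contribute at most
$Cr\sum_{k\le\rho(x)}l_k\le2Crf(x)$. For the others we use $\|\omega\|_D\le N(D)$.
Finally, a dyadic interval which is crossed lies in $[-r,0]$ or in $[0,r]$, so its
length is at most $r$.
\end{proof}

\begin{corollary}
The group $\Delta$ has exponential growth. If $f(x)/x\to0$, it is elementary
amenable and has asymptotic dimension one.
\end{corollary}

\begin{proof}
Fix $k$ with $l_k\ge1$. There are at least $2^d$ configurations with lamps in $S$
supported on the chords $[i,i+k]$, $1\le i\le d$. The dyadic intervals involved
have length $k/2$ and lie in $[0,d+k]$. By Lemma \ref{blocks}, each of these
configurations satisfies
\begin{equation}\label{row}
|\omega|\le52(d+k).
\end{equation}
So the growth is exponential.

Suppose that $\rho$ is unbounded. By Proposition \ref{length}, for each $r$ the
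words with path in $[-r,r]$ represent finitely many elements. The kernel of the
projection $z:\Delta\to\Z$ is then locally finite, and $\Delta$ is elementary
amenable. Given an integer $m\ge1$, colour $g$ by the parity of
$\lfloor z(g)/m\rfloor$. Along a monochromatic chain $g_0,\dots,g_j$ with steps of
length at most $m$, this integer is constant. Hence $g_0^{-1}g_j$ is represented by
a word with path in $[-2m,2m]$, and its length is bounded independently of the
chain. This shows that the asymptotic dimension is at most one. It is not zero
because $\Delta$ is infinite and finitely generated.
\end{proof}

\section{Speed and entropy}\label{s:speed}

We realize $W_n$ by \eqref{word}, with all the $a_i,b_i,\varepsilon_i$ independent.
The $a_i$ and $b_i$ are uniform, and $(z_i)$ is the lazy simple random walk of
Appendix \ref{a:cross}. For $n\ge1$, all atoms of $z_n$, and hence of $W_n$, have
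mass at most $1/2$.

\begin{proposition}
For $n\ge1$ we have
$c\sqrt n f(\sqrt n)\le H_\mu(n)\le9L_\mu(n)\le C\sqrt nf(\sqrt n)$. In particular
$(\Delta,\mu)$ is Liouville if $f(x)/x\to0$.
\end{proposition}

\begin{proof}
Put $x=\sqrt n$. Apply Proposition \ref{length} with
$r=\max\{1,|z_1|,\dots,|z_n|\}$ and take expectations. By Lemma \ref{cross},
$\E r\le Cx$ and
\[
L_\mu(n)\le Cxf(x)+48\sum_{m>\rho(x)/2}\frac{4n}{m}\le Cxf(x),
\]
since $m$ runs over powers of two and $n/\rho(x)=xf(x)$.

The middle inequality is standard, see \cite{Ers}. By \eqref{ball}, the function
$\frac12\exp(-7|g|)$ has total mass at most $1$. Gibbs' inequality gives
$H_\mu(n)\le7L_\mu(n)+\log2$, and $L_\mu(n)\ge\Pb(W_n\ne e)\ge1/2$.

For the first inequality we may assume $n\ge81$, because $H_\mu(n)\ge\log2$ and
$xf(x)\le n$. Take $k$ from \eqref{large} and let $j=\lceil f(x)\rceil$, so that
$2jk\le8x$. Consider the chords $I_y=[y,y+k]$ with $0\le y\le x$. By Lemma
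\ref{cross},
\[
\Pb(N(I_y)\ge2j)\ge\Pb(z_n\ge9\sqrt n)\ge c .
\]
Here the middle term is positive for each $n\ge81$, and has a positive limit by the
central limit theorem.

As in \cite{BZ}, we condition on the path. The lamps on the chords $I_y$ become
independent, since they involve disjoint sets of letters. If $N(I_y)\ge2j$, the law
of the lamp on $I_y$ is $(u_A*u_B)^{*j}$ convolved with another probability
measure. By \eqref{mix}, and because $B$ embeds in $\Gamma_{l_k}$, its atoms have
mass at most
\[
\min\{1/3,\ \lambda^j+2^{-l_k}\}\le\exp(-cf(x)).
\]
Its entropy is then at least $cf(x)$. Summing over $y$ and averaging over the path,
we obtain $H(W_n)\ge H(W_n\mid z_0,\dots,z_n)\ge cxf(x)$.
\end{proof}

\section{Isoperimetry and return probability}\label{s:iso}

Put $\|\nabla\varphi\|_p=\max_{s\in T}\|R_s\varphi-\varphi\|_p$. Then
\begin{equation}\label{grad}
\mathcal E_p(\varphi)\simeq_C\|\nabla\varphi\|_p^p,\qquad
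\|R_g\varphi-\varphi\|_p\le|g|\,\|\nabla\varphi\|_p .
\end{equation}

\subsection{Test functions and Kazhdan sets}

The remaining estimates depend on the lamps only through the next two lemmas. The
first one uses the tent functions of \cite[Section 4]{BZ}.

\begin{lemma}\label{test}
For each $x\ge1$ there is a non-zero function $\varphi_x\ge0$, supported in the
ball of radius $x/6$ about $e$ and hence on at most $\exp(x)$ points, such that
$\|\nabla\varphi_x\|_p\le C\|\varphi_x\|_p/\rho(x)$ for all $p\ge1$.
\end{lemma}

\begin{proof}
Let $r=\lfloor\rho(x)/(6C_0)\rfloor$. If $r=0$, take $\varphi_x=\delta_e$.
Otherwise let $F_r$ be the group generated by the $\tau^zF\tau^{-z}$ with
$|z|\le r$, and put
\[
\varphi_x(\omega\tau^z)=\mathbf 1_{F_r}(\omega)\max\{r-|z|,0\}.
\]
Each point of the support is represented by a word with path in $[-r,r]$. By
Proposition \ref{length}, its length is at most $C_0rf(x)\le x/6$. The function
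$\varphi_x$ is invariant under right translation by $F$, so
$\|\nabla\varphi_x\|_p^p=\|R_\tau\varphi_x-\varphi_x\|_p^p=2r|F_r|$. The points
with $|z|\le r/2$ give $\|\varphi_x\|_p^p\ge(r/2)^p\,r|F_r|$. Thus
$\|\nabla\varphi_x\|_p\le4\|\varphi_x\|_p/r$.
\end{proof}

Product subgroups are a familiar source of isoperimetric inequalities, see
\cite{Gro,SZ,BZ,EZ}. We use them in the following form.

\begin{lemma}\label{kazhdan}
\textup{(a)} Let $d\ge1$, let $\pi$ be an orthogonal representation of $\Gamma^d$,
and let $\Pi$ be the orthogonal projection onto its invariant vectors. For every
vector $\xi$,
\[
\|\xi-\Pi\xi\|\le(1-\lambda)^{-1}\max_{q\in S^d}\|\pi(q)\xi-\xi\|.
\]
\textup{(b)} For each $x\ge1$ there are $d$ and a homomorphism
$\theta:\Gamma^d\to\Delta$ whose image has at least $4^x$ elements, and such that
$|\theta(q)|\le C\rho(x)$ for all $q\in S^d$.
\end{lemma}

\begin{proof}
(a) Let $P_i$ be the operator $\pi(u_S)$ of the $i$-th factor, and $\Pi_i$ the
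projection onto the invariant vectors of that factor. All these operators commute.
The space $\ker\Pi$ is the orthogonal sum of the joint eigenspaces of
$\Pi_1,\dots,\Pi_d$ on which some $\Pi_i$ vanishes. On each of them
$Q=P_1\cdots P_d$ has norm at most $\lambda$, by Fact \ref{gap}. Therefore
$(1-\lambda)\|\xi-\Pi\xi\|\le\|\xi-Q\xi\|$. It remains to note that $Q$ is the
average of $\pi(q)$ over $q\in S^d$.

(b) Take $k$ from \eqref{large} and $d=\lceil4\rho(x)\rceil$. Let $\theta$ place
the $i$-th coordinate on the chord $[i,i+k]$. The image lies in $\Delta$ by Lemma
\ref{blocks}, and has at least $2^{dl_k}\ge4^x$ elements. The bound on lengths is
\eqref{row}.
\end{proof}

Apply this lemma to the representation $R\circ\theta$ on $\ell^2(\Delta)$. Here
$\Pi$ averages over the left cosets of $\theta(\Gamma^d)$, and is zero if this group
is infinite. So
$\|\Pi\psi\|_2^2\le\|\psi\|_1\|\Pi\psi\|_\infty\le4^{-x}\|\psi\|_1^2$. By
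Pythagoras' theorem, for finitely supported $\psi$ and all $x\ge1$,
\begin{equation}\label{nash}
\|\psi\|_2^2\le C\max_{|g|\le C\rho(x)}\|R_g\psi-\psi\|_2^2+4^{-x}\|\psi\|_1^2 .
\end{equation}

\subsection{Isoperimetric profiles}

\begin{proposition}
For $p\in[1,2]$ and $x=\log v\ge1$ we have
$\Lambda_{p,\Delta,\mu}(v)\simeq_C\rho(x)^{-p}$.
\end{proposition}

\begin{proof}
The function $\varphi_x$ gives the upper bound. Conversely, suppose
$|\supp\varphi|\le v$ and put $\psi=|\varphi|^{p/2}$. By Cauchy--Schwarz,
$4^{-x}\|\psi\|_1^2\le4^{-x}v\|\psi\|_2^2\le\frac34\|\psi\|_2^2$. Since $p\le2$, we
have $|R_g\psi-\psi|^2\le|R_g\varphi-\varphi|^p$ pointwise. Now \eqref{nash} and
\eqref{grad} give
\[
\|\varphi\|_p^p=\|\psi\|_2^2\le C\max_{|g|\le C\rho(x)}\|R_g\varphi-\varphi\|_p^p
\le C\rho(x)^p\,\mathcal E_p(\varphi).\qedhere
\]
\end{proof}

\subsection{Return probability}

The two arguments below are those of Nash \cite{Nash} and of Coulhon and Grigor'yan
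\cite{CG}. We need each of them at a single scale only.

\begin{proposition}
For $n\ge1$ we have $-\log\mu^{*2n}(e)\simeq_Cw(n)$.
\end{proposition}

\begin{proof}
Write $w=w(n)$ and $P=\sum_s\mu(s)R_s$. The form of $\mu$ shows that $0\le P\le1$
on $\ell^2(\Delta)$. We have $\langle(1-P)\psi,\psi\rangle=\mathcal E_2(\psi)$. Put
$\psi_n=P^n\delta_e$ and $U_n=\|\psi_n\|_2^2=\mu^{*2n}(e)$. Since $\|\psi_n\|_1=1$,
\eqref{nash} and \eqref{grad} give, for every $x\ge1$,
\[
U_n-U_{n+1}=\langle(1-P^2)\psi_n,\psi_n\rangle\ge\mathcal E_2(\psi_n)
\ge c\rho(x)^{-2}(U_n-4^{-x}),
\]
where we may take $c\le1$. By induction, $U_n\le4^{-x}+\exp(-cn/\rho(x)^2)$. If
$w\ge2$, choose $x=w/2$. Then $n\ge\int_x^{2x}\rho^2\ge x\rho(x)^2$, so
$U_n\le2\exp(-cw)$. For small $c$ this is trivially true when $w<2$ as well. As
$U_n\le1/2$, we conclude that $U_n^2\le\exp(-cw)$.

In the other direction, let $\varphi=\varphi_w/\|\varphi_w\|_2$. Since
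$\varphi\ge0$,
\[
\langle P\varphi,\varphi\rangle\ge\max\{\mu(e),\,1-C\rho(w)^{-2}\}
\ge\exp(-C\rho(w)^{-2}).
\]
Cauchy--Schwarz gives $\mu^{*2n}(g)\le U_n$ for all $g$, and
$\|\varphi\|_1^2\le\exp(w)$. By Jensen's inequality for the spectral measure of
$\varphi$,
\[
\exp(-Cn\rho(w)^{-2})\le\langle P\varphi,\varphi\rangle^{2n}
\le\langle P^{2n}\varphi,\varphi\rangle\le U_n\|\varphi\|_1^2\le U_n\exp(w).
\]
Since $n\le w\rho(w)^2$, this yields $-\log U_n\le Cw$.
\end{proof}

\section{Compression of $\Delta$ in $L_p$}\label{s:comp}

\subsection{Upper bound}

We transfer Lemma \ref{kazhdan}(a) to $L_p$ by the Mazur map, following
\cite{BFGM}. The constant is linear in $p$, as in Matou\v sek's bound for finite
expanders \cite{Mat}. Write $u^{\langle s\rangle}=\operatorname{sign}(u)|u|^s$. We
use three classical facts.
\begin{itemize}
\item If $p_1\ge p_2\ge1$ and $u,u'$ lie in the unit ball of $L_{p_1}$, then
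\begin{equation}\label{mazur}
\big\|u^{\langle p_1/p_2\rangle}-u'^{\langle p_1/p_2\rangle}\big\|_{p_2}
\le\frac{p_1}{p_2}\|u-u'\|_{p_1}.
\end{equation}
To see this, differentiate along the segment from $u$ to $u'$ and apply H\"older's
inequality.
\item If $V$ is a surjective linear isometry of $L_p$, $2\le p<\infty$, then
$u^{\langle p/2\rangle}\mapsto(Vu)^{\langle p/2\rangle}$ is a linear isometry of
$L_2$. This follows from the Banach--Lamperti theorem, see \cite[Lemma 4.2]{BFGM}.
\item For $1\le p<2$, the kernel $\|u-u'\|_p^p$ is conditionally of negative type
\cite{Sch}. Hence, given an affine isometric action of a group on $L_p$ and a point
$\xi$, there are an affine isometric action on a real Hilbert space and a point
$\xi'$ with $\|\gamma\xi'-\xi'\|^2=\|\gamma\xi-\xi\|_p^p$ for all $\gamma$, see
\cite[Section 2.10]{BHV}.
\end{itemize}

\begin{lemma}\label{orbits}
Let $\Gamma^d$ act by affine isometries on $L_p$, $1\le p<\infty$. For every
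$\xi\in L_p$,
\[
\sup_{\gamma\in\Gamma^d}\|\gamma\xi-\xi\|_p\le Cp\max_{q\in S^d}\|q\xi-\xi\|_p .
\]
\end{lemma}

\begin{proof}
In the third fact, the Hilbert space may be taken separable and
infinite-dimensional. This reduces the case $p<2$ to $p=2$, the constant being
raised to the power $2/p\le2$. So let $p\ge2$.

By Theorem \ref{rigid}(b), each factor has bounded orbits, and hence so does
$\Gamma^d$. By uniform convexity, the closed convex hull of the orbit of $\xi$
contains a unique point minimizing the supremum of the distances to the orbit. This
point is fixed. Taking it as the origin makes the action linear. If $\xi=0$ there is
nothing to prove, so we may assume $\|\xi\|_p=1$. The left side of the desired
inequality is then at most $2$.

Since $0$ is in the closed convex hull of the orbit, some $\zeta=\gamma\xi$
satisfies $\int\zeta\,\xi^{\langle p-1\rangle}\le1/2$. On the other hand
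$\int\zeta\,\zeta^{\langle p-1\rangle}=1$. With $p'=p/(p-1)$, H\"older's inequality
and \eqref{mazur} give
\[
\tfrac12\le\big\|\zeta^{\langle p-1\rangle}-\xi^{\langle p-1\rangle}\big\|_{p'}
\le2\big\|\zeta^{\langle p/2\rangle}-\xi^{\langle p/2\rangle}\big\|_2 .
\]
By the second fact, $\zeta^{\langle p/2\rangle}$ lies in the orbit of
$\xi^{\langle p/2\rangle}$ under an orthogonal representation of $\Gamma^d$. Their
distance is at most twice the distance from $\xi^{\langle p/2\rangle}$ to the
invariant vectors. By Lemma \ref{kazhdan}(a) and \eqref{mazur},
\[
\tfrac12\le\frac4{1-\lambda}\max_{q\in S^d}
\big\|(q\xi)^{\langle p/2\rangle}-\xi^{\langle p/2\rangle}\big\|_2
\le\frac{2p}{1-\lambda}\max_{q\in S^d}\|q\xi-\xi\|_p .\qedhere
\]
\end{proof}

\begin{proposition}
Every $1$-Lipschitz equivariant map $\Psi:\Delta\to L_p$, $1\le p<\infty$,
satisfies $\comp_\Psi(t)\le Cp\,\rho(t)$ for all $t\ge1$.
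\end{proposition}

\begin{proof}
Take $\theta$ from Lemma \ref{kazhdan}(b) with $x=6t$. Since $4^{6t}>\exp(6t)$, by
\eqref{ball} its image contains an element $g$ with $|g|>t$. Let $\Gamma^d$ act on
$L_p$ through $\theta$, and apply Lemma \ref{orbits} to $\xi=\Psi(e)$. We get
$\|\Psi(g)-\Psi(e)\|_p\le Cp\,\rho(6t)\le6Cp\,\rho(t)$.
\end{proof}

When $f(x)/x\to0$, all the $l_k$ are finite by \eqref{small}. The orbits occurring
in this proof are then finite, and Theorem \ref{rigid}(b) is not needed.

\subsection{Lower bound}

As in Tessera \cite{Tes} and in \cite{BZ}, we add up the coboundaries of the test
functions.

\begin{proposition}
For $1\le p<\infty$ and $0<\epsilon\le1$, some $1$-Lipschitz equivariant map
$\Psi:\Delta\to L_p$ satisfies
$\comp_\Psi\ge c\sqrt\epsilon\,\rho/\log_*^{(1+\epsilon)/2}\rho$.
\end{proposition}

\begin{proof}
We have $\rho(1)=1$, and $\rho$ is continuous because
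$\rho(x)\le\rho(x')\le(x'/x)\rho(x)$ for $x\le x'$. For each integer $j\ge0$ such
that $2^j$ is a value of $\rho$, let $x_j$ be the least solution of $\rho(x)=2^j$,
and put $\phi_j=\varphi_{x_j}/\|\varphi_{x_j}\|_2$. Define a cocycle by
\[
\Phi(g)=\bigoplus_j\frac{2^j}{(j+1)^{(1+\epsilon)/2}}\,(R_g\phi_j-\phi_j)
\ \in\ \bigoplus_j\ell^2(\Delta).
\]
By Lemma \ref{test}, $\|\Phi(s)\|^2\le C\sum_j(j+1)^{-1-\epsilon}\le C/\epsilon$
for $s\in T$. So $\Phi$ is well defined, equivariant and
$C/\sqrt\epsilon$-Lipschitz. Let $|g|\ge t\ge1$ and
$j=\lfloor\log_2\rho(t)\rfloor$. Then $|g|\ge x_j$, while $\phi_j$ is supported in
the ball of radius $x_j/6$. Thus $\phi_j$ and $R_g\phi_j$ have disjoint supports,
and
\[
\|\Phi(g)\|\ge\frac{2^j}{(j+1)^{(1+\epsilon)/2}}
\ge\frac{c\,\rho(t)}{\log_*^{(1+\epsilon)/2}\rho(t)} .
\]

We pass to $L_p$ by the usual Gaussian construction, see \cite{NP}. The linear part
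of the action permutes the standard basis of $\bigoplus_j\ell^2(\Delta)$. Send this
basis to independent standard Gaussian variables, the coordinates of a countable
product probability space. That space is isomorphic to $[0,1]$, and $\Delta$ acts
on it by permuting coordinates. We obtain a linear map into $L_p$ which commutes
with $\Delta$ and multiplies all norms by the same constant. Compose it with $\Phi$
and rescale.
\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix

\section{Crossings of an interval}\label{a:cross}

Let $(z_i)$ start at $0$ and have independent steps $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$. Put $M_n=\max_{0\le i\le n}z_i$, and count crossings up
to time $n$. The link between crossings and the maximum is classical; see \cite{CD}
for Brownian motion.

\begin{lemma}\label{cross}
We have $\E\max_{i\le n}z_i^2\le2n$. For integers $y\ge0$ and $m,j\ge1$,
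\[
\Pb\big(N([y,y+m])\ge j\big)=\Pb(M_n\ge y+jm).
\]
Moreover, $\sum_{|D|=m}\E N(D)\le4n/m^2$ for every power of two $m$.
\end{lemma}

\begin{proof}
The first claim is Doob's inequality. The $j$-th crossing is completed once the
walk has gone up by $y$, and then alternately up and down by $m$, $j$ times in all.
By the strong Markov property these passage times are independent, and by symmetry
their laws do not depend on the direction. So their sum has the law of the hitting
time of $y+jm$, which proves the identity. With $J=\lfloor M_n/m\rfloor$, symmetry
now gives
\[
\sum_{|D|=m}\E N(D)=2\sum_{i\ge0,\ j\ge1}\Pb(J\ge i+j)=\E[J(J+1)]
\le\frac{2\,\E M_n^2}{m^2}\le\frac{4n}{m^2}.\qedhere
\]
\end{proof}

\section{Choice of the parameters}

\begin{lemma}\label{parameters}
For $f$ as in Theorem \ref{main}, there are $l_k\in\{0,1,2,\dots,\infty\}$,
$k=2,4,8,\dots$, which satisfy \eqref{small} and \eqref{large} for all $x\ge1$.
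\end{lemma}

\begin{proof}
Let $m_k$ be $\sup\{f(x):\rho(x)<k\}\in[1,\infty]$, rounded down to a power of two
if it is finite. This sequence is non-decreasing. Put $l_k=m_k$ if the value $m_k$
appears for the first time at $k$, and $l_k=0$ otherwise.

If $k\le\rho(x)$, then $\rho(x')<k$ forces $x'<x$, so $m_k\le f(x)$. The non-zero
terms in \eqref{small} are thus distinct powers of two not exceeding $f(x)$, and
their sum is at most $2f(x)$. For \eqref{large}, take $k$ with
$\rho(x)<k\le2\rho(x)$. Then $m_k\ge f(x)/2$, and $m_k=l_{k'}$ for some $k'\le k$.
\end{proof}

\end{document}
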